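\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\proofname}{\textbf{Proof}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\LS}{\mathcal L_S}
\newcommand{\LK}{\mathcal L_K}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\sT}{\mathsf T}
\newcommand{\cD}{\mathcal D}
\newcommand{\sB}{\mathscr B}
\newcommand{\Lt}{{L^2_{t,x}}}

\title{Global well-posedness for the Schr\"odinger--KdV system in
$H^{s_1}\times H^{s_2}$, including $s_2<-3/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
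We show that the Schr\"odinger--KdV system on the line is globally well-posed in
$H^{s_1}\times H^{s_2}$ when $s_1\ge0$ and
$\max\{-3/4-\theta,s_1-3\}\le s_2\le\min\{4s_1,s_1+2\}$, where $\theta>0$ is a small
absolute constant. The data may be large and the coupling constants may have any signs.
Thus the local theorem of Ban--Chen--Zhang holds globally in its whole range, and that
range extends past the limit $s_2=-3/4$ of the contraction method. The three slanted
boundaries are optimal, since norm inflation occurs beyond them. To go below $-3/4$ we prove
that the linearized flow of the defocusing cubic Schr\"odinger equation grows at most
polynomially in $L^2$.
\end{abstract}

\section{Introduction}
This paper concerns rough solutions of
\begin{equation}\label{model}\tag{S-KdV}
\left\{\begin{aligned}
&i\p_tu+\p_x^2u=\alpha uv+\beta|u|^2u,\qquad t,x\in\R,\\
&\p_tv+\p_x^3v+v\p_xv=\gamma\p_x(|u|^2),\\
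&(u,v)|_{t=0}=(u_0,v_0)\in H^{s_1}\times H^{s_2}.
\end{aligned}\right.
\end{equation}
Here $\alpha,\beta,\gamma\in\R$, the short wave $u$ is complex and the long wave $v$ is
real. The mass $M=\|u\|_{L^2}^2$ is conserved.

The local theory was developed by Bekiranov--Ogawa--Ponce \cite{BOP}, Corcho--Linares
\cite{CL} and Wu \cite{Wu}, and it reached $L^2\times H^{-3/4}$ in \cite{GW,WC}.
Ban--Chen--Zhang \cite{BCZ} proved local well-posedness for
\begin{equation}\label{old}
s_1\ge0,\qquad \max\{-3/4,s_1-3\}\le s_2\le\min\{4s_1,s_1+2\},
\end{equation}
and showed that the flow is not $C^3$ elsewhere if $\alpha\beta\gamma\ne0$. The interior of
\eqref{old} was also obtained by Correia--Linares--Silva \cite{CLS}. For $\beta=0$ one can
take $s_1\ge-3/16$, still with $s_2\ge-3/4$ \cite{BCZ2}. Global results need much more
regularity. Improving on Pecher \cite{Pe}, Wu \cite{Wu} treated $s_1=s_2>1/2$ with
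$\alpha\gamma>0$, and this was extended off the diagonal, for $s_1,s_2>1/2$, in \cite{CLS}.

For KdV alone, the flow is not uniformly continuous below $H^{-3/4}$ \cite{CCT}. It is
continuous in $H^{-1}$ \cite{KV}, and in no lower Sobolev space \cite{Mo}. The proof in
\cite{KV} uses commuting flows, which are not available for \eqref{model}. The non-integrable
method of \cite{CCR} improves the Fourier--Lebesgue theory, but requires $s>-3/4$ in $H^s$.

We prove the following two theorems.

\begin{thm}\label{ill}
Let $\alpha\gamma\ne0$, $s_1\ge0$, $s_2\ge-1$, and suppose that $s_2<s_1-3$ or
$s_2>\min\{4s_1,s_1+2\}$. For every $T>0$ there are Schwartz data tending to zero in
$H^{s_1}\times H^{s_2}$ whose solutions are unbounded in $C([0,T];H^{s_1}\times H^{s_2})$.
\end{thm}

\begin{thm}\label{main}
There is an absolute constant $\theta>0$ such that, for all $\alpha,\beta,\gamma\in\R$,
\eqref{model} is globally well-posed in $H^{s_1}\times H^{s_2}$ whenever
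\begin{equation}\label{new}
s_1\ge0,\qquad \max\{-3/4-\theta,s_1-3\}\le s_2\le\min\{4s_1,s_1+2\}.
\end{equation}
More precisely, Schwartz data have global smooth solutions, and for every $T>0$ the solution
map extends uniquely to a continuous map
\[
H^{s_1}\times H^{s_2}\longrightarrow C([-T,T];H^{s_1}\times H^{s_2}).
\]
The extension is bounded on bounded sets, and its values solve \eqref{model} in the sense
of distributions.
\end{thm}

\begin{rem}
For $\alpha\gamma\ne0$ the theorems decide well-posedness at every point of the quadrant
$s_1\ge0$, $s_2\ge-3/4-\theta$. The case $u=0$ shows that contraction cannot give the part
$s_2<-3/4$, and that $s_2\ge-1$ is necessary. We expect that $-3/4-\theta$ can be replaced by
$-1$, but we have not proved this. Our $\theta$ is small, because errors of size $N^{-1/10}$
must overcome the large powers in Proposition \ref{nls}. We do not treat $s_1<0$.
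\end{rem}

\begin{rem}
Several tools are borrowed. The rescaling follows \cite{GW}, and the resonance analysis in
Lemma \ref{coupling} follows \cite{Wu}. Miura-type maps were used at low regularity in
\cite{CCT,BK}, and one-parameter families of conservation laws in \cite{KVZ,KT}. Time intervals
depending on frequency are used as in \cite{KTz}, and the iteration based on mass conservation
is in the spirit of \cite{CHT}. In \cite{CCT} the Schr\"odinger approximation of modified KdV
gave instability; here it gives stability. Section \ref{other} uses a version of the normal
forms of \cite{BCZ,CLS}. The proof of Theorem \ref{ill} is related to the power series argument
of \cite{BT}. The main new ingredients are Proposition \ref{nls} and its use in
Section \ref{diff}.
\end{rem}

Section \ref{multi} contains the basic estimates and the proof of Theorem \ref{ill}. In Section
\ref{global} we obtain global bounds at the lowest regularity. Section \ref{linnls}, which is
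independent of the others, treats the cubic Schr\"odinger equation, and Section \ref{diff} applies
it to differences of solutions of \eqref{model}. In Section \ref{other} we propagate the
remaining regularities and prove Theorem \ref{main}.

\medskip
\textbf{Notations.} We put $b=1/2+\theta$ and $\sigma_0=1/4-\theta$. The symbol $N^{a+}$ means
$N^{a+C\theta}$, where $C$ is absolute and independent of $\theta$. Implicit constants may depend on
$\alpha,\beta,\gamma,s_1,s_2,\theta$, and $\eps>0$ is sufficiently small in terms of these.
With $s_*=10+|s_1|+|s_2|$, a solution is called smooth if it is continuous in
$H^{s_*}\times H^{s_*-1/2}$.

Fix a smooth even $\varphi\ge0$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. For dyadic
$N\ge1$ let $P_{\le N}=\varphi(D/N)$, $P_1=P_{\le1}$, and $P_N=P_{\le N}-P_{\le N/2}$ if $N>1$.
We write $f_N=P_Nf$, and likewise $f_{\le N}$, $f_{\sim N}$. For $0<\lambda\le1$ let
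\begin{gather*}
\LS=i\p_t+\lambda\p_x^2,\qquad \LK=\p_t+\p_x^3,\qquad
\sB f(t)=\int_0^te^{-(t-t')\p_x^3}\p_xf(t')\,dt',\\
\|u\|_{X^{s,a}}=\|\langle\xi\rangle^s\langle\tau+\lambda\xi^2\rangle^a\hat u\|_{L^2},\qquad
\|f\|_{Y^{s,a}}=\|\langle\xi\rangle^s\langle\tau-\xi^3\rangle^a\hat f\|_{L^2}.
\end{gather*}
We abbreviate $X=X^{0,b}$, $X_-=X^{0,b-1}$, $Y=Y^{0,b}$, $Y_-=Y^{0,b-1}$ and
$Z=Y^{1/4-6\theta,b}$. Norms of solutions are restricted to the time interval under
consideration. On intervals of length at most $2$ we use the standard bound
$\|u\|_X\les\|u(t_0)\|_{L^2}+\|\LS u\|_{X_-}$ and its analogue for $Y$.

A \emph{weight} is an even function $\omega\ge1$, nondecreasing in $|\xi|$, with $\omega(1)=1$ and
$\omega(2\xi)\le2^\theta\omega(\xi)$. A subscript $\omega$ on a space inserts the factor
$\omega(\xi)$ in its norm. Every convergent sequence in $H^s$ is bounded in $H^s_\omega$ for some
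unbounded weight. If $m=\langle\xi\rangle^a\omega$ with $a\ge0$, then
$m(\sum\xi_j)\les\sum m(\xi_j)$. So in a multi-linear estimate between Sobolev or Bourgain
spaces, $m(D)$ may be moved from the output onto one input. We call this the Leibniz rule.

\section{Multi-linear estimates and norm inflation}\label{multi}
\subsection{Rescaling and the Gardner transform}
Set $u^\lambda=\lambda^{1/2}u(\lambda^3t,\lambda x)$ and
$q^\lambda=-\frac16\lambda^2v(\lambda^3t,\lambda x)$. This preserves $M$. Dropping the
superscripts, we obtain
\begin{equation}\label{sys}
\LS u=-6\alpha\lambda qu+\beta\lambda^2|u|^2u,\qquad \LK q=3\p_x(q^2)+\p_x\rho,\qquad
\rho=-\tfrac\gamma6\lambda^3|u|^2.
\end{equation}
For $s\le0$ one has $\|q\|_{H^s}\le\lambda^{s+3/2}\|v\|_{H^s}$. We always assume
\begin{equation}\label{small}
\lambda(1+M)\le\eps.
\end{equation}
Before Section \ref{other}, implicit constants do not depend on $\lambda$ or $\eps$.
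For $\kappa\ge1$ let $R_\kappa=(\p_x+2\kappa)^{-1}$.

\begin{lemma}\label{gardner}
If $\|q\|_{H^{-1}}\les\eps$, there is a unique small $r^\kappa\in L^2$ with
$q=\p_xr^\kappa+2\kappa r^\kappa+(r^\kappa)^2$, and
$\|r^\kappa-R_\kappa q\|_{L^p}\le\frac1{10}\|R_\kappa q\|_{L^p}$ for $p=2,\infty$.
For smooth solutions, the equation for $q$ is equivalent to
\begin{equation}\label{req}
\LK r^\kappa=\p_x\big(2(r^\kappa)^3+6\kappa(r^\kappa)^2\big)+F^\kappa,\qquad
F^\kappa=R_\kappa\p_x\rho-2R_\kappa(r^\kappa F^\kappa),
\end{equation}
and
\begin{equation}\label{energy}
\Big|\frac d{dt}\|r^\kappa\|_{L^2}^2\Big|\les
\min\big\{\|R_\kappa q\|_{L^\infty}\|\rho\|_{L^1},\
\kappa^{-1/2}\|R_\kappa q\|_{L^2}\|\rho\|_{H^{1/2}}\big\}.
\end{equation}
Write $r=r^1$, $F=F^1$. For $0\le\sigma\le s_*+1$ we have
$\|r\|_{H^\sigma_\omega}\sim\|q\|_{H^{\sigma-1}_\omega}$ and
\begin{equation}\label{Fb}
\|F\|_{H^{3/8}}\les\|\rho\|_{H^{3/8}},\qquad
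\|F\|_{H^\sigma_\omega}\les\|\rho\|_{H^\sigma_\omega}+\|r\|_{H^\sigma_\omega}\|\rho\|_{L^2}.
\end{equation}
\end{lemma}
\begin{proof}
The kernel of $R_\kappa$ is $e^{-2\kappa x}1_{x>0}$, so
$\|R_\kappa(fg)\|_{L^p}\le\kappa^{-1/2}\|f\|_{L^2}\|g\|_{L^p}$ for $p=2,\infty$. Hence
$r^\kappa=R_\kappa q-R_\kappa((r^\kappa)^2)$ and the equation for $F^\kappa$ are solved by
convergent power series. The Sobolev bounds follow from the Leibniz rule and from
$R_1:L^1\to H^{3/8}$. Equation \eqref{req} follows from Gardner's identity
\[
\LK q-3\p_x(q^2)=(\p_x+2\kappa+2r^\kappa)
\big[\LK r^\kappa-\p_x\big(2(r^\kappa)^3+6\kappa(r^\kappa)^2\big)\big].
\]
The derivative in \eqref{energy} equals $2\int r^\kappa F^\kappa$. The second bound holds since
$\|F^\kappa\|_{L^2}\les\|R_\kappa\p_x\rho\|_{L^2}$. For the first, solve
$p=R_\kappa^*(r^\kappa-2r^\kappa p)$. Then $\|p\|_{L^\infty}\les\eps$ and
$\int r^\kappa F^\kappa=-\int\rho\,\p_xp$. As $\p_xR^*_\kappa=2\kappa R_\kappa^*-1$ has norm at most
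$2$ on $L^\infty$, we get $\|\p_xp\|_{L^\infty}\les\|r^\kappa\|_{L^\infty}$.
\end{proof}

\subsection{Estimates in Bourgain spaces}
The Strichartz, local smoothing and maximal estimates \cite{KPV1,KPV2} give
\begin{equation}\label{lin}
\begin{gathered}
\|u\|_{L^4_tL^\infty_x}\les\lambda^{-1/4}\|u\|_X,\qquad
N^{1/4}\|f_N\|_{L^4_tL^\infty_x}+N\|f_N\|_{L^\infty_xL^2_t}\les\|f\|_Y,\\
\|f\|_{L^2_xL^\infty_t}\les\|f\|_{Y^{7/8,b}},\qquad
\|\sB f(t)\|_{L^2}\les\|f\|_{L^1_xL^2([0,t])}.
\end{gathered}
\end{equation}
For small $\theta$, Kenig--Ponce--Vega \cite{KPV3} and Tao \cite{Tao} proved respectively
\begin{equation}\label{known}
\|\p_x(f_1f_2)\|_{Y^{-1/2,b-1}}\les\prod_j\|f_j\|_{Y^{-1/2,b}},\qquad
\|\p_x(f_1f_2f_3)\|_{Y^{1/4,b-1}}\les\prod_j\|f_j\|_{Y^{1/4,b}}.
\end{equation}
We also use two standard principles. In applying them to Bourgain norms we may assume that all
Fourier transforms are nonnegative.
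\begin{itemize}
\item[(B)] The group velocity is $2\lambda\xi$ for $X$ and $-3\xi^2$ for $Y$. For two functions of
unit norm in these spaces, the part of $fg$ or $f\bar g$ where the velocities differ by at least
$V$ is $O(V^{-1/2})$ in $\Lt$. For free waves this is Plancherel's theorem and a change of
variables.
\item[(I)] In a multi-linear bound, one norm $X$ or $Y$ may be replaced by $X^{0,1-b}$ or
$Y^{0,1-b}$ at the cost of $N^{0+}$, provided it can be replaced by $\Lt$ at the cost of $N^C$.
This is interpolation. The proviso will always follow from H\"older's and Bernstein's
inequalities.
\end{itemize}

\begin{lemma}\label{coupling}
Let $N\gg1$, let $I$ be any interval, and let $\hat u$ be supported in $|\xi|\ge K\ge0$. Then
\begin{equation}\label{tri}
\Big|\int_I\int_\R u\bar zf_N\,dxdt\Big|\les(N^2+\lambda K)^{-1/2}\|u\|_X\|z\|_X\|f\|_Y.
\end{equation}
Moreover, for arbitrary functions,
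\begin{equation}\label{cpl}
\begin{gathered}
\|uf\|_{X_-}\les\|u\|_X\|f\|_{Y^{-4/5,b}},\qquad\|ufg\|_\Lt\les\|u\|_X\|f\|_Y\|g\|_Y,\\
\|u_1\bar u_2\|_{L^2_tH^{1/2}}\les\lambda^{-1/2}\prod_j\|u_j\|_X,\qquad
\|u_1\bar u_2u_3\|_\Lt\les\lambda^{-1/2}\prod_j\|u_j\|_X.
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
Let $\xi,\eta$ be the frequencies of $u,f_N$, and attach $1_I$ to $z$. If
$|3\eta^2+2\lambda\xi|\ge\eta^2$, then $|3\eta^2+2\lambda\xi|\gtrsim N^2+\lambda K$, and we apply (B)
to $uf_N$. Otherwise $\lambda K\les N^2$, and the resonance function
$\eta(\eta^2+2\lambda\xi+\lambda\eta)$ has size $N^3$. One factor then has modulation
$\gtrsim N^3$ and gains $N^{-3/2}$ in $\Lt$. This is also true of $1_Iz$, because
$1_Ie^{-i\lambda t\p_x^2}z\in B^{1/2}_{2,\infty}(\R;L^2)$. Bernstein's inequality for $f_N$ costs
$N^{1/2}$, and \eqref{tri} follows.

By (I) and duality, $\|uf_N\|_{X_-}\les N^{-1+}\|u\|_X\|f\|_Y$, which is trivial for $N\les1$.
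Summation gives the first bound in \eqref{cpl}. The others follow from \eqref{lin} and (B).
\end{proof}

\begin{prop}\label{local}
If $\|q(0)\|_{H^{-3/4}}\le\eps$, the system for $(u,r)$ has a solution in $X\times Y^{1/4,b}$ on
$[-1,1]$. It is real analytic in the data, with bounds uniform in $\lambda$. For $0\le s\le s_*$ and
$s+1/4\le\sigma\le s+1/2$,
\[
\|u\|_{X^{s,b}_\omega}+\|r\|_{Y^{\sigma,b}_\omega}+\|F\|_{L^2_tH^\sigma_\omega}
\les\|u(0)\|_{H^s_\omega}+\|q(0)\|_{H^{\sigma-1}_\omega}.
\]
Smooth solutions of \eqref{model} are unique, and continue as long as $\|v\|_{H^{-3/4}}$ is bounded.
\end{prop}
\begin{proof}
Substitute $q=(\p_x+2)r+r^2$ in the equation for $u$. By \eqref{small}, \eqref{Fb}, \eqref{known} and
\eqref{cpl}, the Duhamel map preserves the set $\|u\|_X\le C(1+M)^{1/2}$,
$\|r\|_{Y^{1/4,b}}\le C\eps$, and has Lipschitz constant $O(\eps)$ there. It is a power series with
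bounds independent of $\lambda$. The Leibniz rule gives the higher estimates. The last assertion
follows by rescaling, since a smooth solution lies in this set on short intervals.
\end{proof}

\subsection{Norm inflation}
\begin{proof}[\textbf{Proof of Theorem \ref{ill}}]
We use the original variables. Put $\Omega=\eta(\eta^2+\eta+2\zeta)$. Up to nonzero constants and
unimodular factors, the quadratic Picard terms of $\hat v(t,\eta)$ and $\hat u(t,\xi)$ are
\[
\eta\int_0^t\!\!\int e^{-it'\Omega}\hat u_0(\zeta+\eta)\overline{\hat u_0(\zeta)}\,d\zeta dt',\qquad
\int_0^t\!\!\int_{\zeta+\eta=\xi}e^{it'\Omega}\hat u_0(\zeta)\hat v_0(\eta)\,d\zeta dt'.
\]
For small fixed $c>0$ we choose data $d_N=(u_0,v_0)$, a time $t_N$ and a scale $\lambda$.
\begin{itemize}
\item If $\nu:=s_2-s_1-2>0$, take $\hat u_0=\varphi+N^{-s_1}\varphi(\cdot-N)$, $v_0=0$,
$t_N=cN^{-3}$, $\lambda=N^{-1}$.
\item If $\nu:=s_1-s_2-3>0$, take $\hat u_0=\varphi$, $\hat v_0=N^{-s_2}\sum_\pm\varphi(\cdot\pm N)$,
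$t_N=cN^{-3}$, $\lambda=N^{-1}$.
\item If $\nu:=s_2-4s_1>0$, take
$\hat u_0(\xi)=N^{1/2-2s_1}\sum_\pm\varphi\big(N(\xi+\frac{N^2\pm N}2)\big)$, $v_0=0$, $t_N=c$,
$\lambda=\eps/2$.
\end{itemize}
Consider output frequencies within distance $1$ of $N$ in the first two cases, and within $N^{-2}$
in the third. There $t_N|\Omega|\le1$, so the relevant integral has size $N^{-2-s_1}$, $N^{-3-s_2}$,
$N^{1-4s_1}$ respectively. Thus $d_N$ is bounded in $H^{s_1}\times H^{s_2}$, while some real linear
functional $\ell_N$ of norm one on that space, supported at frequencies $\le2N$, is
$\gtrsim N^\nu$ on the quadratic term at time $t_N$.

In each case $t_N\le\min\{T,\lambda^3\}$, and the rescaled $d_N$ is bounded in $L^2\times H^{-3/4}$.
In the rescaled variables $\ell_N$ has norm $O(N^C)$ on this space. For $0\le y\le1$, let $h_N(y)$ be
$\ell_N$ applied at time $t_N$ to the solution with data $yN^{-\nu/4}d_N$. By Proposition
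\ref{local}, $h_N$ is a polynomial of degree at most $n$ plus $O_n(N^{C-(n+1)\nu/4})$. Fix $n\ge2$
so that this error tends to zero. The coefficient of $y^2$ is $\gtrsim N^{\nu/2}$. All norms on
polynomials of degree at most $n$ are equivalent, so $\sup_y|h_N(y)|\gtrsim N^{\nu/2}$.
\end{proof}

\section{Global bounds by using conservation laws}\label{global}
Given $N\gg1$, put $h=N^{-1/4}$ and $f^\lo=1_{|D|\le h}f$. Let $\mathcal C(f_1,f_2,f_3)$ be the part of
$f_1f_2f_3$ in which each input frequency $\xi_j$ and the output frequency $\xi$ satisfy
$\big||\xi_j|-|\xi|\big|\le h$.

\begin{lemma}\label{nonres}
\textup{(i)} If $f_1,f_2$ have frequencies $\sim K_1,K_2$, where $K_1^{-1}\les K_2\le K_1$, then for
all $N\ge1$
\[
\|P_N\p_x(f_1f_2)\|_{Y_-}\les N^{1/2}K_2^{-1/2}K_1^{-3/4+}\|f_1\|_Y\|f_2\|_Y.
\]
\textup{(ii)} If $f_1,f_2,f_3$ have frequencies $\sim N\gg1$ and unit norm in $Y$, then
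\[
\|\p_x(f_1f_2f_3)\|_\Lt+\|\p_x\mathcal C\|_\Lt\les N^{1/2},\qquad
\|P_{\sim N}\p_x(f_1f_2f_3-\mathcal C)\|_{Y_-}\les N^{3/8+}.
\]
\textup{(iii)} If $f_1,f_2,f_3$ have unit norm in $Z$ and $N\gg1$, then
\[
\|P_{\sim N}\p_x(f_1f_2-f_1^\lo f_2-f_1f_2^\lo)\|_{Y_-}
+\|P_{\sim N}\p_x(f_1f_2f_3-\mathcal C)\|_{Y_-}\les N^{-3/8+}.
\]
If one factor is normalized in $Y^{1/5,b}$ instead, the bound is $N^{-13/40+}$.
\end{lemma}
\begin{proof}
By (I) it suffices to test the $Y_-$ bounds against functions in $Y$.

(i) The largest modulation $L$ satisfies $|\xi|K_1K_2\les L$, so
$|\xi|\les(NL/K_1K_2)^{1/2}$. Put the factor carrying $L$ in $\Lt$. One of the other two has
frequency $\sim K_1$. Put it in $L^4_tL^\infty_x$, and the last one in $L^4_tL^2_x$.

(ii) The $\Lt$ bound follows from \eqref{lin}. Outside $\mathcal C$, the velocities of the test
function and of some input differ by $\gtrsim Nh$. Using (B) for this pair and \eqref{lin} for the
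other, we get $N(Nh)^{-1/2}N^{-1/4}=N^{3/8}$.

(iii) For the quadratic term, sum (i) over $K_1\gtrsim N$ and $K_2\gtrsim h$. For the cubic term,
(ii) covers the case of four comparable frequencies. Otherwise the two largest are $\sim K\gtrsim N$
and the smallest is $\ll K$. Apply (B) to the largest and the smallest, and \eqref{lin} to the other
two. This gives $NK^{-5/4+}$, and an input at frequency $\sim K$ supplies $K^{-1/4+}$. The sum is
$O(N^{-1/2+})$. Using $Y^{1/5,b}$ costs at most the power $1/20$ of the largest frequency.
\end{proof}

Define $\|q\|_B=\sup_{\kappa\ge1}\kappa^{\sigma_0}\|R_\kappa q\|_{L^2}$. Then
$\|q\|_{H^{-1}}\les\|q\|_B\les\|q\|_{H^{\sigma_0-1}}$, and a change of variables gives
\begin{equation}\label{scale}
\|q^{\mu\lambda}\|_B\le\mu^{1/2}\|q^\lambda\|_B,\qquad0<\mu\le1,
\end{equation}
at corresponding times.

\begin{lemma}\label{apriori}
Let a smooth solution satisfy $\|q(t)\|_B\le\eps$ on an interval of length at most $1$. On this
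interval
\[
\|u\|_X\les M^{1/2},\qquad\|r\|_Z\les\eps,\qquad
\|R_\kappa q\|_{L^4_tL^\infty_x}\les\eps\kappa^{-2\sigma_0}.
\]
\end{lemma}
\begin{proof}
From $r=R_1q-R_1(r^2)$ we get $\|r_N\|_{L^\infty_tL^2_x}\les\eps N^{-\sigma_0}$. Let
\[
A=\|r\|_Z+\sup_N\sup_{|I|\le N^{-4\theta}}
N^{\sigma_0}\big(N^{1/4}\|r_N\|_{L^4_IL^\infty_x}+N\|r_N\|_{L^\infty_xL^2_I}\big),
\]
where $I$ runs over subintervals. Write $\LK r_N=G_N+E_N$, with
$G_N=P_N\p_x(2r_{\sim N}^3+12r^\lo r_{\sim N})$ for $N\gg1$ and $G_N=0$ otherwise. Lemma
\ref{nonres}(iii), applied to $r$ and to $r_{\sim N}$, together with \eqref{Fb} and \eqref{cpl}, gives
\[
\|E_N\|_{Y_-}\les N^{-\sigma_0}\big(A^2+A^3+\lambda^{5/2}\|u\|_X^2\big).
\]
For $N\les1$ we use \eqref{lin} in place of Lemma \ref{nonres}. If $|I|\le N^{-4\theta}$, then
\begin{align*}
\|G_N\|_{L^2(I\times\R)}&\les N\|r_{\sim N}\|_{L^\infty_tL^2_x}\|r_{\sim N}\|^2_{L^4_IL^\infty_x}
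+N\|r^\lo\|_{L^2_xL^\infty_t}\|r_{\sim N}\|_{L^\infty_xL^2_I}\les N^{-\sigma_0+2\theta}A^2.
\end{align*}
Hence $\|G_N\|_{L^1_IL^2_x}\les N^{-\sigma_0}A^2$, and
$\|G_N\|_\Lt\les N^{-1/4+5\theta}A^2$ on the whole interval. Duhamel's formula now gives
\[
A\les\eps+A^2+A^3+\lambda^{5/2}\|u\|_X^2,\qquad
\|u\|_X\les M^{1/2}+\lambda(A+A^2)\|u\|_X+\lambda^{3/2}\|u\|_X^3.
\]
By \eqref{small} and continuity in the length of the interval, $A\les\eps$ and $\|u\|_X\les M^{1/2}$.
Adding $O(N^{4\theta})$ subintervals, we obtain $\|r_N\|_{L^4_tL^\infty_x}\les\eps N^{-2\sigma_0}$.
The last claim follows from
\[
\|R_\kappa q\|_{L^\infty}\les\sum_N\min\{1,N/\kappa\}\|r_N\|_{L^\infty}
+\kappa^{-1/2}\|r\|_{L^2}\|r\|_{L^\infty}.\qedhere
\]
\end{proof}

\begin{prop}\label{base}
Smooth solutions are global. Given $T$ and bounds for $M$ and $\|v_0\|_B$, for all sufficiently
small $\lambda$ and all $|t|\le T\lambda^{-3}$ we have $\|q(t)\|_B\le\eps/4$ and
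\begin{equation}\label{env}
\|R_\kappa q(t)\|_{L^2}\les\|R_\kappa q(0)\|_{L^2}+\kappa^{-1/2}\langle t\rangle .
\end{equation}
\end{prop}
\begin{proof}
Choose $\lambda$ with \eqref{small} and $\|q(0)\|_B\le\eps/4$. As long as $\|q\|_B\le\eps$, Lemma
\ref{apriori} and the first bound in \eqref{energy} show that
$\kappa^{2\sigma_0}\|r^\kappa\|_{L^2}^2$ changes by $O(\eps\lambda^3M)$ on each unit interval.
Therefore, within the lifespan,
\begin{equation}\label{step}
\|q(t)\|_B\le\eps\quad\text{for }|t|\le T_0\lambda^{-3},\qquad T_0=c\eps/(1+M).
\end{equation}
Note that $T_0\lambda^{-3}\ge1$. In the original variables this step has length $T_0$, which does
not depend on $\lambda$. By \eqref{scale}, replacing $\lambda$ with $\lambda/16$ restores the bound
$\eps/4$, and we can repeat the step. Finitely many steps cover the part of the lifespan in $[-T,T]$.

With the final $\lambda$, Lemma \ref{apriori} and \eqref{cpl} give $\|\rho\|_{L^2_tH^{1/2}}\les1$ on
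unit intervals. The second bound in \eqref{energy} then gives \eqref{env}. For
$\sigma_0-1\le s\le-3/4$,
\begin{equation}\label{sum}
\|q\|^2_{H^s_\omega}\sim\sum_{\kappa\ \mathrm{dyadic}}\kappa^{2s+2}\omega(\kappa)^2\|R_\kappa q\|_{L^2}^2.
\end{equation}
So $\|q\|_{H^{-3/4}}$ stays bounded, and the solution continues by Proposition \ref{local}.
\end{proof}

\section{The linearized cubic Schr\"odinger equation}\label{linnls}
Consider the defocusing equation and its linearization,
\begin{align}
i\phi_t+\phi_{xx}&=2|\phi|^2\phi+E,\label{NLS}\\
iw_t+w_{xx}&=4|\phi|^2w+2\phi^2\bar w.\label{LNLS}
\end{align}
Let $\mathcal U(t,s)$ be the real linear propagator of \eqref{LNLS}.

\begin{prop}\label{nls}
There are absolute constants $c,C>0$ with the following property. Let
$\phi\in C_tL^2_x\cap L^4_tL^\infty_x$ solve \eqref{NLS} on an interval of length at most $T$, where
$T\ge1$. If $\|\phi\|_{L^\infty_tL^2_x}\le1$ and $\|E\|_{L^1_tL^2_x}\le cT^{-49}$, then
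$\|\mathcal U(t,s)\|_{L^2\to L^2}\le CT^{24}$ on that interval.
\end{prop}

By the $L^2$ theory \cite{Ts}, $\|\phi\|_{L^4_tL^\infty_x}\les1$ on unit intervals, and there $\phi$
is a Lipschitz function of its initial value and of $E$. In particular $\mathcal U(t,s)=O(1)$ for
$|t-s|\le1$, and $\mathcal U(t,s)$ depends continuously on the initial value. Until the last step of
the proof we take $E=0$, and we may then assume that $\phi$ and $w$ are Schwartz in $x$.

\subsection{The Lax pair}
For $z=\xi+i\eta$, equation \eqref{NLS} is the compatibility condition of
\begin{equation}\label{lax}
\psi_x=U\psi,\quad\psi_t=V\psi,\qquad
U=\begin{pmatrix}-iz&\phi\\\bar\phi&iz\end{pmatrix},\quad
V=2zU+\begin{pmatrix}-i|\phi|^2&i\phi_x\\-i\bar\phi_x&i|\phi|^2\end{pmatrix}.
\end{equation}
For $P=(t,x)$ and $Q=(s,y)$, define the transfer matrix by $\psi(P)=\sT(P,Q;z)\psi(Q)$. It is entire
in $z$ and has determinant one. A direct computation gives
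\begin{equation}\label{cons}
\p_x(|\psi_1|^2-|\psi_2|^2)=2\eta|\psi|^2,\qquad
\p_t|\psi|^2=\p_xj,\quad j=4\xi|\psi|^2-4\operatorname{Im}(\phi\bar\psi_1\psi_2).
\end{equation}
Also $|\p_x\log|\psi||\le|\eta|+|\phi|$. Thus, for $|\eta|\le2$, the values of $|\psi|$ on a spatial
unit interval are comparable. If moreover $|z|\les1$, then by \eqref{cons} the logarithmic time
derivative of $\int e^{-10|x-y|}|\psi|^2dx$ is $O(1+\|\phi\|_{L^\infty})$. Hence
\begin{equation}\label{cell}
\|\sT(P,Q;z)\|\les1\qquad\text{if }|P-Q|\le2,\ |\xi|\les1,\ |\eta|\le2.
\end{equation}

We recall the Jost solutions \cite[Chapter I]{FT}. In each half-plane $\pm\eta>0$ there are solutions
$f,g$ of \eqref{lax}, holomorphic in $z$ and continuous up to $\R$, with $g_1f_2-g_2f_1=1$. With
$\vartheta=zx+2z^2t$ they satisfy, uniformly in $x$,
\begin{equation}\label{jost}
\begin{aligned}
e^{-i\vartheta}f&=(0,1)+O(\langle z\rangle^{-1}),&e^{i\vartheta}g&=(1,0)+O(\langle z\rangle^{-1})&&(\eta>0),\\
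e^{i\vartheta}f&=(1,0)+O(\langle z\rangle^{-1}),&e^{-i\vartheta}g&=(0,-1)+O(\langle z\rangle^{-1})&&(\eta<0).
\end{aligned}
\end{equation}
The constants in \eqref{jost} depend on $\phi$ and $t$, and will be used only qualitatively. Put
\[
A_k=f_1(P)g_k(Q),\qquad B_k=g_1(P)f_k(Q),\qquad \widetilde B_k=2A_kB_k-A_k^2\qquad(k=1,2),
\]
and write $[H](\xi)=H(\xi+i0)-H(\xi-i0)$. Up to sign, $A_k-B_k$ is an entry of $\sT(P,Q;z)$, so it
has no jump. Therefore
\begin{equation}\label{jump}
[B_k^2]=[\widetilde B_k].
\end{equation}
The next lemma is a form of Kaup's completeness relation \cite{Kaup}.

\begin{lemma}\label{kaup}
With $Q=(0,y)$,
\[
\pi w(P)=\lim_{R\to\infty}\iint\varphi(\xi/R)\big(w(Q)[B_2^2]-\bar w(Q)[B_1^2]\big)\,d\xi dy.
\]
\end{lemma}
\begin{proof}
First take $Q=(t,y)$, and set
\[
H(z)=\int_x^\infty(wB_2^2-\bar wB_1^2)\,dy+\int_{-\infty}^x(w\widetilde B_2-\bar w\widetilde B_1)\,dy.
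\]
By \eqref{jost}, $H=\frac i{2z}w(P)+O(|z|^{-2}+|z|^{-1}\langle\eta\rangle^{-1})$ in both half-planes.
Cauchy's theorem gives $\int_{-R}^R[H]\,d\xi\to\pi w(P)$. Averaging in $R$ and using \eqref{jump}, we
get the formula with $Q=(t,y)$.

Let $\dot U,\dot V$ be the variations of $U,V$ in the direction $w$. The linearized compatibility
condition implies $\p_t\det(\dot U\psi,\psi)=\p_x\det(\dot V\psi,\psi)$. For real $z$ it follows that
$\int(wf_2^2-\bar wf_1^2)\,dy$ is independent of time. So $Q$ may be moved to time zero.
\end{proof}

\begin{lemma}\label{mono}
There is an absolute $C_1\ge1$ such that the following holds for $0<|\eta|\le1$. If
$d:=x-y+4\xi(t-s)-C_1|t-s|\ge0$, then
\begin{equation}\label{decay}
|f(P)||g(Q)|\les|\eta|^{-1}e^{-|\eta|d}.
\end{equation}
Moreover $\int_\R|f_kg_k(P;\xi+i\eta)|^2d\xi\les|\eta|^{-3}$ for $k=1,2$.
\end{lemma}
\begin{proof}
Let $\mu_f=\int_x^\infty|f|^2$ and $\mu_g=\int_{-\infty}^x|g|^2$. By \eqref{cons},
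\[
4\eta^2\mu_f\mu_g=(|f_2|^2-|f_1|^2)(|g_1|^2-|g_2|^2)\le(|g_1f_2|-|g_2f_1|)^2\le1.
\]
Also $2|\eta|\mu_f\le|f|^2\les\mu_f$ and $|g|^2\les\mu_g$. Let $m$ and $n$ be the averages of $\mu_f$
and $|f|^2$ over $[x,x+1]$. Then $m\sim\mu_f$, $n\ge2|\eta|m$ and $m_x=-n$. Since
$\int_x^{x+1}|\phi|\le1$, \eqref{cons} gives $|m_t+4\xi n|\le C_1n$. Integrating along the segment from
$Q$ to $P$, we get $m(P)\le e^{-2|\eta|d}m(Q)$, which proves \eqref{decay}.

In particular $\Gamma=f_1g_2+f_2g_1$ satisfies $|\Gamma|\les|\eta|^{-1}$ and
$|\Gamma_x|\les|\eta|^{-1}|\phi|$. Let $\eta>0$. From $(f_1g_1)_x=-2izf_1g_1+\phi\Gamma$ we obtain
\[
f_1g_1(x)=-\Phi(x)\Gamma(x)-\int_x^\infty\Phi\,\Gamma_y\,dy,\qquad
\Phi(y)=\int_y^\infty e^{2iz(y'-x)}\phi(y')\,dy'.
\]
By Plancherel's theorem $\|\Phi(y)\|_{L^2_\xi}\les e^{-2\eta(y-x)}$. Minkowski's inequality gives
$\|f_1g_1\|_{L^2_\xi}\les\eta^{-3/2}$. For the other sign of $\eta$ and for $f_2g_2$, integrate in the
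direction in which the exponential decays.
\end{proof}

\subsection{The kernel of the linearized flow}
Lemma \ref{mono} bounds $A_k$ or $B_k$, except when $\xi$ is near the stationary point of the
phase. The next lemma deals with that range. Let $O=(0,0)$.

\begin{lemma}\label{path}
Fix $C_2\ge1$. Let $t\ge1$ and $\xi_0\in\R$, $|\xi_0|\les1$. There is a point $P'$ on the boundary of
$[0,t]\times[-C_2t,C_2t]$, with time coordinate $t$ or space coordinate $\pm C_2t$, such that
\[
\|\sT(P',O;z)\|\les t^3\qquad\text{for }|z-\xi_0|\le t^{-8}.
\]
\end{lemma}
\begin{proof}
Write $\sT(P)=\sT(P,O;\xi_0)$ and $\Lambda=C_3t^3$, with $C_3$ large. Divide the rectangle into a grid
of $O(t^2)$ closed cells with sides between $1/2$ and $1$. Call a cell good if $\|\sT\|\le\Lambda$ at
one of its points. Let $\Omega$ be the component of the union of good cells that contains $O$. We
claim that $\Omega$ meets one of the three sides in the statement.

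Suppose not. Add to $\Omega$ all cells that cannot be reached from those sides by crossing edges
without entering $\Omega$, and call the result $\Omega'$. Both $\Omega'$ and the union of the
remaining cells are closed and connected. A rectangle is unicoherent, so their intersection $\Sigma$
is connected. It consists of $O(t^2)$ edges, each shared by a good cell and a cell that is not good.
By \eqref{cell}, $\|\sT\|\sim\Lambda$ on $\Sigma$.

At each vertex $P$ of $\Sigma$ choose a unit vector $e_P$ with $|\sT(P)e_P|=\|\sT(P)\|^{-1}$. For
adjacent vertices $P,Q$, \eqref{cell} gives
\[
|\det(e_P,e_Q)|=|\det(\sT(P)e_P,\sT(P)e_Q)|\les\Lambda^{-2}.
\]
The left side is the sine of the angle between the two complex lines. Fix one of these vectors,
$e$. Then every $e_P$ makes an angle $O(t^2\Lambda^{-2})$ with $e$. So the solution $\psi=\sT e$
satisfies $|\psi|\les t^2\Lambda^{-1}$ on $\Sigma$, while $|\psi|\sim1$ near $O$. Integrate
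$\p_t|\psi|^2=\p_xj$ over $\Omega'$. Since $\int_I\|\phi\|_{L^\infty}\les1$ on unit time intervals,
\[
1\les\int_{\{y:(0,y)\in\Omega'\}}|\psi(0,y)|^2dy\les t^2(t^2\Lambda^{-1})^2=C_3^{-2}.
\]
This is false for large $C_3$, and the claim follows.

There is thus a chain $O=P_0,\dots,P_n=P'$, with $n\les t^2$, $|P_k-P_{k-1}|\le2$ and
$\|\sT(P_k)\|\les t^3$. By \eqref{cell} and Cauchy's estimate,
\[
\sT(P_k)^{-1}\sT(P_k,P_{k-1};z)\sT(P_{k-1})=\mathrm{Id}+O(t^6|z-\xi_0|).
\]
The ordered product of these matrices is $\sT(P')^{-1}\sT(P',O;z)$. It is bounded when
$|z-\xi_0|\le t^{-8}$.
\end{proof}

\begin{lemma}\label{kernel}
For $t\ge1$ one has $\|w(t)\|_{L^\infty}\les t^{22}\|w(0)\|_{L^1}$.
\end{lemma}
\begin{proof}
We bound the kernels in Lemma \ref{kaup} uniformly in $x,y$ and $R\ge1$. A Galilean transformation
shifts $z$ by a real number and multiplies $A_k,B_k$ by a unimodular factor independent of $z$. So we
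may take $P=(t,0)$ and $Q=O$, with a translate $\chi$ of $\varphi(\cdot/R)$. We must show that
$|\int\chi[B_k^2]\,d\xi|\les t^{22}$.

We use almost analytic extensions, as in the $\bar\p$ method \cite{DM}. Let $\zeta\in C_c^\infty$
satisfy $|\zeta^{(n)}|\les\delta^{-n}$ for $n\le4$. The function
$\varphi(2\eta/\delta)\sum_{n\le3}\zeta^{(n)}(\xi)(i\eta)^n/n!$ has $\bar\p$ derivative
$O(\delta^{-4}|\eta|^3)$. By Stokes' theorem and \eqref{jump},
\begin{equation}\label{dbar}
\Big|\int\zeta[B_k^2]\,d\xi\Big|\les\delta^{-4}\int_{-\delta}^\delta\int_{\operatorname{supp}\zeta}
|\eta|^3|H|\,d\xi d\eta\qquad\text{for both }H=B_k^2\text{ and }H=\widetilde B_k.
\end{equation}
Split $\chi$ into two pieces with $\delta=1$, supported in $\pm\xi\ge C_1$, and $O(t^8)$ pieces
supported in intervals of length $\delta=t^{-8}/2$ inside $|\xi|\le C_1+2$.

For $\xi\le-C_1$, Lemma \ref{mono} gives $|B_k|\les|\eta|^{-1}e^{-|\xi\eta|}$, and we take $H=B_k^2$. For
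$\xi\ge C_1$ it gives the same bound for $A_k$, as well as $\int|A_kB_k|\,d\xi\les|\eta|^{-3}$, and we
take $H=\widetilde B_k$. Both pieces contribute $O(1)$.

For a short interval with centre $\xi_0$, take $P'$ from Lemma \ref{path} with $C_2=5C_1+8$. One of the
ordered pairs $(P,P')$, $(P',P)$ satisfies the hypothesis of \eqref{decay} throughout the interval.
Since $\|\sT^{-1}\|=\|\sT\|$, one of $A_k,B_k$ is $O(t^3|\eta|^{-1})$ on the whole domain of integration
in \eqref{dbar}. Also $|A_kB_k|\les\eta^{-2}$, by \eqref{decay} with coinciding points. So one choice
of $H$ is $O(t^6\eta^{-2})$, and this piece contributes $O(t^6\delta^{-1})=O(t^{14})$. Summing the
pieces proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{nls}}]
Let first $E=0$. By symmetry take $s=0<t$ and $\|w(0)\|_{L^2}=1$. With $w^0=e^{it\p_x^2}w(0)$,
\[
w(t)=w^0(t)+\int_0^t\mathcal U(t,t')G(t')\,dt',\qquad G=-i(4|\phi|^2w^0+2\phi^2\overline{w^0}).
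\]
Here $\|G\|_{L^1}\les\|\phi\|_{L^\infty}$ and $\|G\|_{L^2}\les\|\phi\|^2_{L^\infty}$. Use Lemma
\ref{kernel} for $t'\le t-1$ and the $L^2$ bound for $t'>t-1$. It follows that $w(t)$ is the sum of
a function of size $O(1)$ in $L^2$ and one of size $O(\langle t\rangle^{23})$ in $L^\infty$. Hence
\[
\frac d{dt}\|w\|_{L^2}^2\le4\int|\phi|^2|w|^2dx\les\langle t\rangle^{46}+\|\phi\|_{L^\infty}^2,
\]
and $\|w(t)\|_{L^2}\les\langle t\rangle^{24}$.

Consequently the unforced flow has Lipschitz constant $O(T^{24})$ on the unit ball of $L^2$. For
general $E$, let $\phi_*$ be the unforced solution with the same initial value. Comparing the two
flows on successive unit intervals and telescoping, we get
$\|\phi-\phi_*\|_{L^\infty_tL^2_x}\les T^{24}\|E\|_{L^1_tL^2_x}$. The same bound holds in
$L^4_tL^\infty_x$ on each unit interval. So the coefficients of \eqref{LNLS} for $\phi$ and $\phi_*$
differ by $O(T^{25}\|E\|_{L^1_tL^2_x})=O(cT^{-24})$ in $L^1_tL^\infty_x$. For small $c$ this difference
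is absorbed in Duhamel's formula.
\end{proof}

\section{Difference estimates below \texorpdfstring{$s_2=-3/4$}{s2=-3/4}}\label{diff}
We return to \eqref{sys}. A dot denotes the derivative with respect to the parameter in a $C^1$
family of smooth solutions.

\begin{prop}\label{lip}
If $\|q(t)\|_B\le\eps$ on $[0,1]$, then on this interval
\[
\cD:=\|\dot u\|_X+\|\dot r\|_{Y^{1/5,b}}\les\|\dot u(0)\|_{L^2}+\|\dot q(0)\|_{H^{\sigma_0-1}}.
\]
\end{prop}
\begin{proof}
Differentiating the fixed point equations for $r$ and $F$ gives
$\|\dot r\|_{H^{\sigma_0}}\les\|\dot q\|_{H^{\sigma_0-1}}$ and
$\|\dot F\|_{H^{3/8}}\les\|\dot\rho\|_{H^{3/8}}+\|\dot r\|_{L^2}\|F\|_{L^2}$. By Lemma \ref{apriori},
\eqref{small} and \eqref{cpl}, we get $\|\dot F\|_{L^2_tH^{3/8}}\les\eps\cD$ and
\begin{equation}\label{low}
\|\dot u\|_X+\|\dot r_{\le N_0}\|_{Y^{1/5,b}}
\le C(N_0)\big(\|\dot u(0)\|_{L^2}+\|\dot r(0)\|_{L^2}+\eps\cD\big).
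\end{equation}
For a set $J$ write $r_J=1_J(D)r$. We shall prove that for large $N$
\begin{equation}\label{high}
\|\dot r_{[N,2N]}\|_Y\les N^{-1/4+}\big(\|\dot r(0)\|_{H^{\sigma_0}}+\cD\big).
\end{equation}
As $\dot r$ is real, this also controls negative frequencies. Multiply by $N^{1/5}$, sum over
$N\ge N_0$, and add \eqref{low}. Choosing $N_0$ large and then $\eps$ small, we absorb $\cD$ and
obtain the proposition.

\medskip\noindent\textbf{Step 1. Decoupling of frequency intervals.}
Let $h=N^{-1/4}$ and $\ell=N^{-1/20}$. Take a grid of intervals $J$ of length $\ell$, and keep those
meeting $[N,2N]$. Let $\xi_J$ be the centre of $J$, let $J^*$ be the concentric interval of length
$3\ell$, and let $G$ be the $h$-neighbourhood of the grid points. Put $a_J=\|r_{J^*}\|_Y$ and
$g_J=\|r_{J^*\cap G}\|_Y$, and define $a_J',g_J'$ in the same way from $\dot r$. Each frequency lies in
$G$ for a fraction $2h/\ell=2N^{-1/5}$ of the translates of the grid. So for some translate
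\[
\|a_J\|_{\ell^2}\les N^{-1/4+},\quad\|g_J\|_{\ell^2}\les N^{-7/20+},\quad
\|a'_J\|_{\ell^2}\les N^{-1/5}\cD,\quad\|g'_J\|_{\ell^2}\les N^{-3/10}\cD.
\]
Fix this grid. With $W=12\xi_Jr^\lo$, define $E_J$ by
\begin{equation}\label{box}
\LK r_J=6i\xi_J|r_J|^2r_J+iWr_J+E_J.
\end{equation}
Its frequencies lie in $J^*$. We claim that
\begin{equation}\label{err}
\sup_J\|E_J\|_{Y_-}\les N^{-7/20+},\qquad
\Big(\sum_J\|E'_J\|^2_{Y_-}\Big)^{1/2}\les N^{-1/4+}\cD,\qquad E_J':=\dot E_J+i\dot Wr_J.
\end{equation}
By Lemma \ref{nonres}(iii) and the bound for $F$, the right side of \eqref{req} may be replaced by
$\p_x(2\mathcal C(r,r,r)+12r^\lo r)$, with error $N^{-3/8+}$. In $\mathcal C$ with positive output, two
inputs are positive and one is negative, in three possible orders. The remaining errors are of three
kinds.
\begin{itemize}
\item Interactions in $\mathcal C$ or in $r^\lo r$ that cross an endpoint of $J$. The modulus of one
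high input frequency then lies in $G$. By Lemma \ref{nonres}(ii) and (B) they contribute
$O((N^{1/2}a_J^2+1)g_J)$.
\item The part of $|r_J|^2r_J$ outside $\mathcal C$. It contributes $O(N^{3/8+}a_J^3)$.
\item The replacement of $\p_x$ by $i\xi_J$. It costs $O(N^{-1/2}a_J^3+N^{-1}a_J)$.
\end{itemize}
This proves the first bound. For $\dot E_J$ one factor in each multi-linear term is replaced by
$\dot r$, and $F$ by $\dot F$. The same estimates give $N^{-3/10+}\cD$ after square summation. Finally
$\|\dot Wr_J\|_\Lt\les a_J\cD$ by (B). This proves \eqref{err}.

Let $e_J,e_J'$ solve $\LK e_J=E_J$ and $\LK e_J'=E_J'$ with zero initial values. Put $f=r_J-e_J$ and
$f'=\dot r_J-e_J'$. Then $\|f\|_Y\les N^{-1/4+}$. By Lemma \ref{nonres}(ii) and (B),
\begin{equation}\label{ff}
\begin{aligned}
\LK f&=6i\xi_J|f|^2f+iWf+O_\Lt(N^{-7/20+}),\\
\LK f'&=6i\xi_J(2|f|^2f'+f^2\overline{f'})+iWf'+O_\Lt(\delta_J),
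\end{aligned}
\end{equation}
where $\delta_J=N^{0+}\|E'_J\|_{Y_-}+N^{-1/10+}a_J'$. Note that $\|\delta_J\|_{\ell^2}\les N^{-1/4+}\cD$.

\medskip\noindent\textbf{Step 2. Reduction to the Schr\"odinger equation.}
Let $y=x+3\xi_J^2t$ and $\Theta(t,y)=\int_0^tW(s,y-3\xi_J^2s)\,ds$. Define $\phi,w$ by
\[
(f,f')(t,x)=e^{i(\xi_Jx+\xi_J^3t+\Theta(t,y))}(\phi,w)(t,y).
\]
Along the line of integration, $3\xi_J^2W_x=W_t-\frac d{ds}W$. By \eqref{req} and Bernstein's
inequality, $\|r^\lo\|_{L^\infty_{t,x}}+\|\p_tr^\lo\|_{L^1_tL^\infty_x}\les h^{1/2}$, and the same holds
after an $x$ derivative. Hence $N(|\Theta_y|+|\Theta_{yy}|)\les N^{-1/8}$. The functions
$e^{i\Theta}\phi$ and $e^{i\Theta}w$ have frequencies $O(\ell)$, and $\ell^3\le N^{-1/8}$. So their third
derivatives, and all terms containing $\Theta_y$ or $\Theta_{yy}$, can be included in the errors of
\eqref{ff}. We obtain
\begin{align*}
\phi_t+3i\xi_J\phi_{yy}&=6i\xi_J|\phi|^2\phi+O_{L^2}(N^{-7/20+}),\\
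w_t+3i\xi_Jw_{yy}&=6i\xi_J(2|\phi|^2w+\phi^2\bar w)+O_{L^2}(\delta_J).
\end{align*}
Choose $m\ge\|\phi\|^2_{L^\infty_tL^2_y}$ with $N^{-1/2}\le m\les N^{-1/2+}$. The function
$m^{-1}\phi(-s/(3\xi_Jm^2),y/m)$ has mass at most one. It solves \eqref{NLS} on an interval of length
$T=3\xi_Jm^2\les N^{0+}$, with $\|E\|_{L^1L^2}\les N^{-1/10+}$. If $\theta$ is small and $N$ is large,
this is less than $cT^{-49}$. Proposition \ref{nls} and Duhamel's formula give
\[
\|f'\|_{L^\infty_tL^2_x}\les N^{0+}\big(\|\dot r_J(0)\|_{L^2}+\delta_J\big).
\]

\noindent\textbf{Step 3. Recovery of the $Y$ norm.}
By \eqref{ff}, $\|\LK f'\|_\Lt\les N^{0+}\|f'\|_Y+\delta_J$. On $[0,1]$ we have the interpolation
inequality
\[
\|f'\|_Y\les\|f'\|_\Lt^{1-b}\big(\|f'\|_\Lt+\|\LK f'\|_\Lt\big)^b.
\]
Young's inequality gives $\|f'\|_Y\les N^{0+}(\|\dot r_J(0)\|_{L^2}+\delta_J)$. Add $e'_J$ and sum the
squares over $J$ to obtain \eqref{high}.
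\end{proof}

\section{Other regions by using modulation decomposition}\label{other}
\begin{prop}\label{persist}
Assume \eqref{new}, and let $\omega$ be a weight. For every $T$, smooth solutions whose data are
bounded in $H^{s_1}_\omega\times H^{s_2}_\omega$ are bounded in
$C([-T,T];H^{s_1}_\omega\times H^{s_2}_\omega)$.
\end{prop}

Fix $\lambda$ by applying Proposition \ref{base} on $[-T-1,T+1]$. Whenever $v$ is known to be bounded in
$H^{-3/4}$ or $H^{-1/2}$, we decrease $\lambda$ so that this norm of $q$ is at most $\eps$. Constants
may now depend on $\lambda$, $T$ and the bound for the data. By time translation and reversal, it
suffices to propagate bounds across $[0,1]$.

If $s_2\ge-3/4$, then $v$ is bounded in $H^{-3/4}$ by \eqref{env} and \eqref{sum}. So Proposition
\ref{local} settles the strip $s_1-3/4\le s_2\le s_1-1/2$. We treat the regions above and below it in
turn.

When a Fourier transform in time is taken, $u,q,r,F$ are first multiplied by a smooth cutoff $\chi(t)$
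equal to $1$ on $[0,1]$. This adds the harmless terms $i\chi'u$ and $\chi'r$ to the equations. In
products we write $\chi r^2=(\chi r)(\chi_1r)$ with a wider cutoff $\chi_1$, and so on. Put
$c=2^{-12}$, and let $Q_N^S$, $Q_N^K$ be the multipliers
\[
\varphi\big((\tau+\lambda\xi^2)/cN^3\big),\qquad\varphi\big((\tau-\xi^3)/cN^3\big).
\]
Since $(1-\varphi(\tau))/\tau$ has an integrable Fourier transform,
\begin{equation}\label{inv}
\LS^{-1}(1-Q^S_N)\ \text{ and }\ \LK^{-1}(1-Q_N^K)\ \text{ are }O(N^{-3})\text{ on }L^p_tL^2_x,
\qquad1\le p\le\infty.
\end{equation}

\subsection{Upper region}
Let $s_2>s_1-1/2$. From the strip we know that $u$ is bounded in $X^{s_1,b}_\omega$, and we may assume
$\|q\|_{L^\infty_tH^{-1/2}}\le\eps$. Put $s'=\min\{s_2,4s_1-1/8,7/8\}$.

\begin{lemma}\label{up}
The function $\p_x\rho$ is bounded in $Y^{s',b-1}_\omega$. If $s_2\le s_1+1$, or if $u$ is bounded in
$X^{s_1,1}$, then $\sB\rho$ is bounded in $L^\infty_tH^{s_2}_\omega$.
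\end{lemma}
\begin{proof}
Bounded frequencies are covered by \eqref{cpl}. For $N\gg1$ put $U=u_{\le cN^2}$. In
$P_N(|u|^2-|U|^2)$ both factors have frequencies $\sim K\gtrsim N^2$. By \eqref{tri} and (I), the
derivative of this part is $O(N^{-4s_1+})$ in $Y_-$. Testing against free Airy waves, \eqref{tri} also
gives
\[
\sum_NN^{4s_1}\omega(N)\|\sB P_N(|u|^2-|U|^2)\|_{L^\infty_tL^2_x}
\les\sum_K\sum_{N^2\les K}N^{4s_1+1}\omega(N)K^{-1/2}\|u_{\sim K}\|_X^2\les1.
\]
For $P_N|U|^2$ the resonance function has size $N^3$. Put the factor of largest modulation in $\Lt$,
and apply (B) to the other two. With (I) this gives $\|\p_xP_N|U|^2\|_{Y_-}\les N^{-1+}$, and the first
assertion follows.

By \eqref{inv} and Bernstein's inequality,
\[
\|\sB(1-Q^K_N)P_N|U|^2\|_{L^\infty_tL^2_x}\les
N^{-2}\|u_{\gtrsim N}\|_X\big(\|u_{\le N}\|_{L^\infty_{t,x}}+N^{1/2}\|u_{\gtrsim N}\|_X\big).
\]
The last bracket is bounded if $s_1>1/2$, which gives a square summable bound in $H^{s_1+2}_\omega$.
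If $s_1\le1/2$ the bracket is $O(N^{1/2-s_1+})$, which suffices because $s_2\le4s_1\le2s_1+1$.

Finally let $U'=Q_N^SU$ and $U''=U-U'$. Then $Q^K_NP_N|U'|^2=0$ and
$|U|^2-|U'|^2=U''\bar U+U'\overline{U''}$. If $z$ is a free Airy wave, then $Q_N^K(1_{[0,t]}z)$ is $z$
times a bounded function of time. Test against it, put $U''$ in $\Lt$, and apply (B) to the other
pair. One Schr\"odinger factor has frequency $\gtrsim N$, so
\[
\|\sB Q_N^KP_N|U|^2\|_{L^\infty_tL^2_x}\les N^{-s_1-3a}\|u\|^2_{X^{s_1,a}},\qquad a\in\{b,1\}.
\]
This is summable in $H^{s_2}_\omega$ in both cases of the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{persist} in the upper region}]
Both $\|q\|_{L^\infty_tH^{-1/2}}$ and $\|\p_x\rho\|_{L^2_tH^{-1/2}}$ are $O(\eps)$, uniformly in
$\lambda$. So \eqref{known}, the Leibniz rule and Lemma \ref{up} bound $q$ in $Y^{s',b}_\omega$. If
$s'=s_2$ we are done. Otherwise we claim that
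\begin{equation}\label{gron}
\|\sB(q^2)(t)\|_{H^{s_2}_\omega}\les1+\|q\|_{L^2([0,t];H^{s_2}_\omega)}.
\end{equation}
If $s'=7/8$, then $q$ is bounded in $L^2_xL^\infty_t$. By \eqref{lin},
$\|P_N\sB(q^2)(t)\|_{L^2}\les\|q_{\gtrsim N}\|_{L^2([0,t]\times\R)}$, and \eqref{gron} follows since
$s_2>0$. If $s'=4s_1-1/8$, then $s'\ge-1/8$ and $s_2\le s'+1/8$. Write
$q^2=q_{>1}^2+q_1(q+q_{>1})$. Since $q_1$ is bounded in $L^2_xL^\infty_t$, the second term contributes
$O(\|q_{\sim N}\|_{L^2([0,t]\times\R)})$ at frequency $N$. By Lemma \ref{nonres}(i), the dyadic pieces of
$\p_x(q_{>1}^2)$ are $O(K_1^{-1/8+}K_2^{-3/8})$ in $Y^{s'+1/8,b-1}_\omega$. This proves \eqref{gron}.

Now $q=e^{-t\p_x^3}q(0)+\sB\rho+3\sB(q^2)$. If $s_2\le s_1+1$, Lemma \ref{up} and Gronwall's inequality
finish the proof. If $s_2>s_1+1$, the case just proved bounds $q$ in $L^\infty_tH^{s_1+1}$. Then $\LS u$
is bounded in $L^2_tH^{s_1}$, so $u$ is bounded in $X^{s_1,1}$, and the same argument applies.
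\end{proof}

\subsection{Lower region}
Let $s_2<s_1-3/4$ and $\sigma=s_2+1$, so that $\sigma\ge\sigma_0$ and $s_1\le\sigma+2$. We know that
\begin{equation}\label{have}
\|u\|_X\les1,\qquad\|r_N\|_Y+\|F_N\|_\Lt\les N^{-\sigma+},\qquad
\sum_NN^{2s_2}\omega(N)^2\|q_N\|^2_{L^\infty_tL^2_x}\les1.
\end{equation}
For $\sigma\ge1/4$ this follows from Proposition \ref{local} with $s=\sigma-1/4$. For $\sigma<1/4$ it
follows from Lemma \ref{apriori}, \eqref{env} and \eqref{sum}. Only $u$ remains to be estimated.

\begin{lemma}\label{down}
For $N\gg1$ let $H_N=P_N(u_{\le N/32}\,q)$. Then
\[
\|H_N\|_\Lt\les N^{-\sigma+},\qquad\|Q_N^SH_N\|_{X_-}\les N^{-\sigma-9/4+}.
\]
\end{lemma}
\begin{proof}
We first observe that
\[
\|P_N(r^2)\|_\Lt\les N^{-\sigma-1/2+},\qquad\|P_N(r^3)\|_\Lt\les N^{-\sigma-3/4+}.
\]
If all input frequencies are comparable, use the $L^4_tL^\infty_x$ estimate. Otherwise apply (B) to the
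largest and the smallest, and Bernstein's inequality to the remaining factor, if there is one. These
bounds, \eqref{req}, (B) and (I) imply
\begin{gather}
\|\LK r_N\|_\Lt+\|\widehat{r_N}\|_{L^1_{\tau,\xi}}\les N^{1/2-\sigma+},\label{rr}\\
\|q_{\le N}\|_{L^4_tL^\infty_x}\les N^{1/2+},\qquad
\|z_{\les N}\,q_N\|_\Lt\les N^{-\sigma+}\|z\|_{X^{0,1-b}}.\label{qq}
\end{gather}
From \eqref{qq} we get the first assertion, and also $\|P_{\le N}\LS u\|_\Lt\les N^{1/2+}$.

Let $\Pi$ be the projection onto $|\tau|\le5cN^3$, $N/4\le|\xi|\le4N$. In $\Pi(r_Kr_{K'})$ with $K'\le K$
we have $K\gtrsim N$ and $|\xi_1^3+\xi_2^3|\ge|\xi|^3/4\ge16cN^3$. Hence
$|\tau-\xi_1^3-\xi_2^3|\gtrsim NK^2$, and one input has modulation at least of this order. By
\eqref{rr} and Young's inequality,
\[
\|\Pi(r^2)\|_\Lt\les\sum_{K\gtrsim N}(NK^2)^{-1}K^{1/2-\sigma+}K^{1/4+}\les N^{-\sigma-9/4+}.
\]
On the support of $\Pi$ we have $|\tau-\xi^3|\sim N^3$. So \eqref{req} gives
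$\|\Pi r\|_\Lt\les N^{-\sigma-11/4+}$, and therefore $\|\Pi q\|_\Lt\les N^{-\sigma-7/4+}$.

Take a test function of unit norm in $X^{0,1-b}$, and let $z$ be its image under $Q_N^SP_N$. Split
$u_{\le N/32}=u'+u''$, where $u'=Q_N^Su_{\le N/32}$. The product $u'\bar z$ is unchanged by $\Pi$, and it
is $O(N^{-1/2+})$ in $\Lt$ by (B) and (I). Also $\|u''\|_\Lt\les N^{-5/2+}$ by \eqref{inv}. Thus
\[
\Big|\iint u_{\le N/32}\,q\bar z\Big|\les\|u'\bar z\|_\Lt\|\Pi q\|_\Lt
+\|u''\|_\Lt\|zq_{\sim N}\|_\Lt\les N^{-\sigma-9/4+}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{persist} in the lower region}]
If $s_1=0$, it suffices to use \eqref{cpl}, the Leibniz rule and $Z\subset Y^{1/5,b}_\omega$. Let $s_1>0$.
Write $uq=\sum_{N\gg1}H_N+Lu$, where
\[
Lz=\sum_{N\les1}P_N(zq)+\sum_{N\gg1}P_N(z_{>N/32}\,q).
\]
For $s>0$, Lemma \ref{apriori}, \eqref{cpl} and Schur's test give on $[0,1]$
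\begin{equation}\label{absorb}
\lambda\|Lz\|_{X^{s,b-1}_\omega}\le C_s\eps\|z\|_{X^{s,b}_\omega},\qquad
\lambda^2\||u|^2u\|_{L^2_tH^s_\omega}\le C_s\eps\|u\|_{L^\infty_tH^s_\omega},
\end{equation}
with $C_s$ independent of $\lambda$. The second bound uses
$\||u|^2u\|_{H^s_\omega}\les\|u\|_{L^\infty}^2\|u\|_{H^s_\omega}$ and \eqref{lin}. Lemma \ref{down} implies
$\|H_N\|_{X_-}\les N^{-\sigma-3/2+}$. Hence $u$ is bounded in $X^{s,b}_\omega$ for
$s=\min\{s_1,\sigma+1\}$. We are done unless $s_1>\sigma+1$, and in that case $u$ is bounded in
$L^\infty_{t,x}$. Put
\[
u^\sharp=-6\alpha\lambda\sum_{N\gg1}\LS^{-1}(1-Q_N^S)H_N,\qquad u^\flat=u-u^\sharp.
\]
Now $\|H_N\|_{L^\infty_tL^2_x}\les\|q_{\sim N}\|_{L^\infty_tL^2_x}$. By \eqref{inv} and \eqref{have},
$u^\sharp$ is bounded in $L^\infty_tH^{s_2+3}_\omega$. Moreover $\|u^\sharp_K\|_\Lt\les K^{-\sigma-3+}$, so
\eqref{qq} gives
\[
\|P_NLu^\sharp\|_{X_-}\les\|P_NLu^\sharp\|_{L^{4/3}_tL^2_x}
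\les\sum_{K\gtrsim N}K^{-\sigma-3+}K^{1/2+}\les N^{-\sigma-5/2+}.
\]
On $[0,1]$,
\[
\LS u^\flat=-6\alpha\lambda\Big(\sum_{N\gg1}Q_N^SH_N+Lu^\sharp+Lu^\flat\Big)+\beta\lambda^2|u|^2u.
\]
The first two terms are bounded in $X^{\sigma+2,b-1}_\omega$, and the last two are handled by
\eqref{absorb}. So $u^\flat$ is bounded in $X^{s_1,b}_\omega$, and $u$ in $L^\infty_tH^{s_1}_\omega$.
\end{proof}

\subsection{Construction of the flow}
\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Smooth solutions are global by Proposition \ref{base}. Take a sequence of Schwartz data converging in
$H^{s_1}\times H^{s_2}$. It is bounded in $H^{s_1}_\omega\times H^{s_2}_\omega$ for some unbounded weight.
By Proposition \ref{persist}, the high frequency tails of the solutions are uniformly small in
$C([-T,T];H^{s_1}\times H^{s_2})$. Rescale so that $\|q^{(n)}\|_B\le\eps/4$ for all $n$ on the relevant
time interval.

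Suppose that the sequence is Cauchy in $H^{s_1}\times H^{s_2}$ at an integer time $k$. Join two of its
values at that time by a segment. The bounds on $M$ and $\|q(k)\|_B$ are convex, so by \eqref{step} all
solutions starting on the segment satisfy $\|q\|_B\le\eps$ on $[k,k+1]$. Since $s_2\ge\sigma_0-1$,
integrating Proposition \ref{lip} along the segment shows that $(u^{(n)},r^{(n)})$ is Cauchy in
$X\times Y^{1/5,b}$ on $[k,k+1]$. So $(u^{(n)},q^{(n)})$ is Cauchy in $C([k,k+1];L^2\times H^{-1})$. By the
tail bound it is Cauchy in $C([k,k+1];H^{s_1}\times H^{s_2})$. Induction in both time directions gives
convergence on the whole interval.

Interlacing two sequences shows that the limit depends only on the limiting data. A diagonal argument
gives continuity of the resulting map, and Proposition \ref{persist} with $\omega=1$ gives boundedness
on bounded sets. Finally, by \eqref{lin} and \eqref{cpl}, $q^{(n)}$ and $|u^{(n)}|^2u^{(n)}$ converge in
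$L^2_{\mathrm{loc}}$ of space-time. Hence the limit solves \eqref{model} in the sense of distributions.
\end{proof}

\end{document}
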